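\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\operatorname{ex}}

\title{Merging columns: a short proof that Fulek's pattern $L_3$\\ and Geneson's family are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geneson proved that an $r\times s$ $0$-$1$ matrix avoiding Fulek's pattern $L_3$ has at most $27r+2s$ ones, and gave a similar bound for every pattern with column word $1^a3^k1^b2^\ell$. We give a self-contained one-page proof, with a smaller constant for every member of the family. For $L_3$ it gives $6r+2s$. One further paragraph improves this to $5r+2s$, so that $6n-8\le\ex(n,L_3)\le7n$.
\end{abstract}

\section{Introduction}

A $0$-$1$ matrix $M$ \emph{contains} a pattern $Q$ if some submatrix of $M$, with rows and columns kept in order, has a $1$ wherever $Q$ does. Otherwise $M$ \emph{avoids} $Q$. Let $\ex(r,s,Q)$ be the maximum number of ones in an $r\times s$ matrix avoiding $Q$, and let $\ex(n,Q)=\ex(n,n,Q)$. Rows are numbered from top to bottom.

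A pattern with a single $1$ in each column is described by its \emph{column word}, which lists the rows of its ones from left to right. For $a,b,\ell\ge1$ and $k\ge2$, let $Q_{a,b,k,\ell}$ be the pattern with column word $1^a3^k1^b2^\ell$. Fulek \cite{Fulek} asked whether the extremal function of
\[
L_3=Q_{1,1,2,1}=\begin{pmatrix}1&0&0&1&0\\0&0&0&0&1\\0&1&1&0&0\end{pmatrix}
\]
is linear. His general lower bound gives $\ex(n,L_3)\ge6n-8$.

\paragraph{Previous results.}
Geneson \cite{Geneson} answered the question by proving
\begin{equation}\label{eq:old}
\ex(r,s,Q_{a,b,k,\ell})\le\bigl(5(k-1)(4b+1)+a+b+\ell-1\bigr)r+2s,
\end{equation}
and hence $\ex(n,L_3)\le29n$. His proof assigns the ones to edges of a bar $1$-visibility hypergraph, and repeatedly cuts bars and reassigns the ones until no edge is overloaded. It counts the cuts with an outerplanar graph and finishes with an edge bound of Geneson and Shen \cite{GS}.

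Geneson and Pettie \cite{GP} gave a second proof of linearity, through a general operation on patterns. In the present case their one-sided extension theorem reads
\begin{equation}\label{eq:GP}
\ex(r,s,Q_{a,b,k,1})\le\ex(2r,3s,R)+r+s,
\end{equation}
where $R$ has column word $1^a2^k1^b$. Their proof $3$-colors a visibility graph, cuts the rows into pieces, and rearranges the pieces as the rows of a new matrix. A linear bound for $R$ must be supplied separately; for $1221$ it is due to F\"uredi and Hajnal \cite{FH}. Their theorem applies to many more patterns than ours. It does not recover \eqref{eq:old}, since the right side of \eqref{eq:GP} is at least $4s$.

\paragraph{What is new.}
We give a short direct proof of the following stronger form of \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $a,b,\ell\ge1$ and $k\ge2$. For all $r$ and $s$,
\[
\ex(r,s,Q_{a,b,k,\ell})\le(a+2b+6k+\ell-10)\,r+2s.
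\]
Moreover, $\ex(n,Q_{a,b,k,\ell})=\Theta(n)$, and $6n-8\le\ex(n,L_3)\le8n$ for $n\ge5$.
\end{theorem}

The coefficient of $r$ in \eqref{eq:old} exceeds ours by $(20b-1)(k-1)-b+3\ge21$. Thus Theorem~\ref{thm:main} implies both main theorems of \cite{Geneson}.

Like both earlier proofs, ours cuts the rows into pieces. Our pieces are essentially those of \cite{GP}, and the idea behind them goes back to Fulek's visibility method. The new ingredient is Lemma~\ref{lem:merge}, which counts the ones directly by merging the columns under each piece. It replaces the hypergraph, the iterative cutting and the outerplanar graph of \cite{Geneson}. It also replaces the coloring, the rearranged matrix and the separate two-row theorem of \cite{GP}. Contracting blocks of a fixed size is a familiar tool in this subject (see, for example, \cite{MT}); here the blocks are chosen by the matrix. The proof, in Section~\ref{sec:proof}, uses no outside result.

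\section{The proof}\label{sec:proof}

A \emph{piece} is a nonempty set of ones in a single row. Its \emph{interior} is the set of columns strictly between its first and last $1$.

\begin{lemma}\label{lem:merge}
Let $h\ge1$ be an integer, and let the ones of a $0$-$1$ matrix with $s$ columns be partitioned into $N$ pieces. Suppose that, for each piece, at most one row below the piece has more than $h$ ones in its interior. Then the matrix has at most $3hN+2s$ ones.
\end{lemma}

The idea is clearest for $h=1$. Merge the interior of a highest piece into one column. Only two rows can lose ones, so at most two ones are lost per column lost. The piece now has at most three ones; erase it and repeat.

\begin{proof}
We erase all the ones, while maintaining a partition of the columns into intervals, called \emph{blocks}, such that
\begin{equation}\tag{$*$}
\text{no row has more than $h$ unerased ones in any block.}
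\end{equation}
Initially each column is a block. The \emph{capacity} of a block $B$ is $\min(|B|,h)$; it bounds the number of unerased ones that any row has in $B$. The total capacity starts at $s$, and merging blocks cannot increase it.

Treat the pieces one at a time, from the top row down. The first $1$, last $1$ and interior of a piece always refer to the original piece. When we reach a piece $P$, all rows above it are already empty, and we do two things.

\emph{Merge.} If any blocks are contained in the interior of $P$, merge them into one block $B$. Say that the total capacity drops by $\delta$. The capacities of the merged blocks summed to at most $h+\delta$, so each row has at most $h+\delta$ unerased ones in $B$. Only the row of $P$ and one lower row can have more than $h$. Restore $(*)$ by erasing at most $2\delta$ ones.

\emph{Clear.} Now $P$ meets at most three blocks: $B$ and the blocks containing its first and last $1$. Erase what remains of $P$. By $(*)$, this is at most $3h$ ones.

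The drops $\delta$ sum to at most $s$. So the merging steps erase at most $2s$ ones in all, and the clearing steps erase at most $3hN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an $r\times s$ matrix avoiding $Q_{a,b,k,\ell}$. Delete the first $a-1$ and the last $\ell-1$ ones of each row (all of them, if there are too few). The resulting matrix $A$ avoids $1\,3^k1^b2$, since the deleted ones would extend a copy of this pattern to a copy of $Q_{a,b,k,\ell}$. Let $e_y$ be the column of the last $1$ in row $y$ of $A$, with $e_y=0$ if the row is empty.

For each nonempty row $y$, find the nearest row $x$ above it with $e_x\ge e_y$, if there is one, and cut row $x$ just to the left of column $e_y$. There are at most $r$ cuts, so they divide the ones of $A$ into at most $2r$ pieces. Set aside the last $b-1$ ones of each piece (again, all of them if there are too few). We claim that the remaining pieces satisfy the hypothesis of Lemma~\ref{lem:merge} with $h=k-1$.

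Consider a remaining piece in row $x$, with its first and last $1$ in columns $p$ and $q$. Let $y$ be the first row below $x$ with $e_y>p$. If there is none, then no lower row has a $1$ in the interior, and we are done. Likewise, the rows strictly between $x$ and $y$ have no $1$ in the interior.

The whole piece, including the ones set aside, lies to the left of column $e_y$. This is clear if $e_x<e_y$. Otherwise $x$ is the nearest row above $y$ with $e_x\ge e_y$, so row $x$ was cut just to the left of column $e_y$, and the piece starts before this cut.

Suppose that a row $z>y$ has $k$ ones in the interior. Then the $1$ at $(x,p)$, these $k$ ones, the $1$ at $(x,q)$, the $b-1$ ones set aside, and the $1$ at $(y,e_y)$ form a copy of $1\,3^k1^b2$ in $A$, a contradiction. So $y$ is the only row below $x$ that can have more than $k-1$ ones in the interior, as claimed.

By Lemma~\ref{lem:merge}, the number of ones in the original matrix is at most
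\[
(a+\ell-2)r+(b-1)\cdot2r+3(k-1)\cdot2r+2s=(a+2b+6k+\ell-10)r+2s.
\]

For the lower bounds we use the standard construction (cf.\ \cite{Fulek}). Let $m=a+b+k+\ell-1$ and $n\ge m$. Put ones in exactly the last two rows and the last $m$ columns of an $n\times n$ matrix. The top left $1$ of $Q_{a,b,k,\ell}$ has two rows below it and $m$ columns to its right, and no $1$ of this matrix does. So the matrix avoids the pattern. It has $(m+2)n-2m$ ones, which is $6n-8$ for $L_3$.
\end{proof}

\section{Two complements}

This section is not needed for Theorem~\ref{thm:main}. First, merging one more block per piece improves the constant.

\begin{proposition}
$\ex(r,s,L_3)\le5r+2s$. Hence $6n-8\le\ex(n,L_3)\le7n$ for $n\ge5$.
\end{proposition}

\begin{proof}
For $L_3$ no ones are deleted or set aside in advance, and $h=1$. Run the procedure of Lemma~\ref{lem:merge} on the $N\le2r$ pieces above, with one change. Given a piece $P$, let $x,p,q,y$ be as before, and let $f$ be the column of the first $1$ in row $x$ of $A$. Include the block containing $p$ in the merge, unless it contains $f$ or $q$.

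The merged block $B$ lies strictly between columns $f$ and $q$. A row below $y$ has at most one $1$ there, because $q<e_y$ and $A$ avoids $L_3$. A row between $x$ and $y$ (or any row below $x$, if $y$ does not exist) has no $1$ to the right of $p$. Its ones in $B$ therefore lie in the old block of $p$, and at most one of them is unerased. So again only rows $x$ and $y$ can violate $(*)$, and the merging steps erase at most $2s$ ones.

After the merge, $P$ is covered by $B$, the block of $q$ and the block of $f$. The block of $f$ does not change while row $x$ is treated, so it contributes at most one $1$ for the whole row. The clearing steps therefore erase at most $2N+r\le5r$ ones.
\end{proof}

Second, the lemma handles Fulek's pattern $L_4$, with column word $213312$. Its linearity was left open in \cite{Geneson} and first proved in \cite{GP}.

\begin{proposition}
$\ex(r,s,L_4)\le9r+2s$.
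\end{proposition}

\begin{proof}
Take a matrix avoiding $L_4$. If row $y$ has at least two ones, the first in column $f_y$ and the last in column $e_y$, call the real interval $[f_y+\frac12,e_y-\frac12]$ its \emph{bar}. For each endpoint $t$ of this bar, find the nearest row above $y$ whose bar contains $t$, if there is one, and cut that row at $t$. This gives at most $3r$ pieces.

Consider a piece in row $x$ with its first and last $1$ in columns $p<q$. A row with two ones in the interior has a bar meeting $[p,q]$. Let $y$ be the first row below $x$ whose bar meets $[p,q]$; if there is none, there is nothing to check. An endpoint of this bar in $[p,q]$ would have cut the piece, so $f_y<p<q<e_y$. Two ones of a row $z>y$ in the interior would now complete a copy of $L_4$. Thus Lemma~\ref{lem:merge} applies with $h=1$ and $N\le3r$.
\end{proof}

\end{document}
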